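\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fu}{\mathfrak u}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rhd@}{rhd}
\newcommand{\dep}{\operatorname{rhd}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
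\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{A Lefschetz theorem for Hitchin pairs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Hitchin \cite{Hi} determined the Betti numbers of his moduli space of pairs
$(E,\phi)$ on a curve by means of the action which rescales $\phi$.
Nitsure \cite{Ni}, Yokogawa \cite{Yo1,Yo2} and Simpson \cite{Si} then
constructed moduli spaces $\M$ of semistable pairs
$\phi\colon\E\to\E\otimes F$, first on curves and then in every dimension.
Schmitt \cite{Sch} compactified them when $F$ is a line bundle.
The rescaling action is always present, and it fixes the Gieseker moduli space
$\N=\{\phi=0\}$. On a surface $X$, the choice $F=K_X$ gives the
Vafa--Witten spaces of \cite{TT}, and $F=\Omega^1_X$ gives Simpson's Higgs
sheaves. These spaces are usually singular and reducible, so Hitchin's method
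does not apply as it stands. Gieseker and Li \cite{GL} and O'Grady \cite{OG}
proved that $\N$ is irreducible when $c_2$ is large. This is false for $\M$,
whose number of irreducible components can tend to infinity with $c_2$.
As far as we know, not even the connectedness of $\M$ for large $c_2$ has been
established.

We show that, on every surface and for every $F$, the Gieseker moduli space
carries all the topology of the space of pairs in a range of degrees which
grows linearly with $c_2$. Let $r$ be the rank of $\E$, let $m$ be the rank of
$F$, and put $n=c_2-(r-1)c_1^2/2r$. Then \emph{the inclusion of the stack of
semistable sheaves in the stack of semistable pairs is
$(m^{1-r}n-C)$-connected}, with $C$ independent of the Chern classes.
The range improves to $2n-C$ in rank two. For a line bundle $F$, it also does
so in rank three, and in all ranks if $X$ has Picard number one.
The coefficient $2$ cannot be increased. In particular, \emph{$\M$ and its
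compactification are connected for large $c_2$}.

On curves, homotopy groups were extracted from Morse indices in \cite{BGG}.
Morse theory for moment maps on singular varieties is developed in \cite{Wi}.
The idea of measuring a singular critical point by a virtual index, the number
of variables minus the number of equations, is used by Feehan and Leness
\cite{FL} for non-abelian monopoles on K\"ahler surfaces. The virtual index
does not suffice here. For $m\ge2$ the equations can outnumber the variables,
and for $m=1$ it misses half of the optimal range. We use instead that the
equations form a triangular system, and count only a suitable part of it.

The first section reduces the problem, for any variety with a suitable
$\C^*$-action, to a question about the cones attached to the fixed points.
Next we recall the moduli spaces, bound some Ext groups, and add a framing to
remove automorphisms. We then find equations for the cones and estimate their
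connectivity. The last section contains the main theorem, its consequences,
and an example which shows that it is sharp.

\section{Morse theory on a variety with a $\C^*$-action}

Varieties are complex, reduced and possibly reducible, and they carry the
classical topology. For a real number $k$, a map is \emph{$k$-connected} if, for
all base points, it is surjective on $\pi_j$ for $0\le j\le k$ and injective for
$0\le j\le k-1$. A pair is $k$-connected if the inclusion is.

\subsection{Reduction to the fixed points}
Let $\C^*$ act linearly on vector spaces $B$ and $A$, with positive weights on
$A$. Let $Z\subset\PP(B)\times A$ be a closed invariant subvariety. For a fixed
point $x$, put
$$W_x:=\{\,z\in Z : \lim_{t\to\infty}t\cdot z=x\,\}.$$
In an invariant linear chart centred at $x$, this is the intersection of $Z$
with the sum of the negative weight spaces. So $W_x$ is a weighted affine cone
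with vertex $x$.

\begin{Prop}\label{Morse}
Let $Z_0\subset Z$ be a closed subvariety consisting of fixed points $x$ with
$W_x=\{x\}$. If $(W_x,W_x\setminus\{x\})$ is $k$-connected for every fixed point
$x\notin Z_0$, then $(Z,Z_0)$ is $k$-connected.
\end{Prop}

\begin{proof}
We may assume that $k$ is a non-negative integer. We use Smale's theorem
\cite{Sm} in the following form: a continuous semialgebraic map of compact
semialgebraic sets whose fibres are non-empty and $(k-1)$-connected is
$k$-connected.

Choose norms for which the weight spaces are orthogonal, write $v=\sum v_w$ for
the weight decomposition in $B$, and set
$$f([v],a):=\frac{\sum_w w\|v_w\|^2}{\sum_w\|v_w\|^2}+\|a\|^2 .$$
This function is proper, semialgebraic and bounded below. It increases strictly
along every non-constant orbit of $\mathbb R_{>0}$. On the fixed points it takes
finitely many values, which we call critical. Write $Z_I=f^{-1}(I)\cap Z$ for
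$I\subset\mathbb R$.

Let $\alpha<\gamma<\beta$, with $\gamma$ the only critical value in
$[\alpha,\beta]$. Define $\rho\colon Z_{[\alpha,\beta]}\to Z_{\{\gamma\}}$ by
following the $\mathbb R_{>0}$-orbit towards the level $\gamma$, until it reaches
this level or converges to a fixed point on it. The map $\rho$ is semialgebraic.

We check that it is continuous at $z$. This follows from strict monotonicity
unless $x=\rho(z)$ is fixed. In that case let $z_\nu\to z$. Moving $z_\nu$ along
the orbit segment which joins it to $\rho(z_\nu)$, we may assume $z_\nu\to x$.
Suppose that $f(z_\nu)\le\gamma$; the other case is symmetric. In a linear chart
at $x$, the coordinates of weight $\le0$ tend to zero uniformly on the
segments. If the remaining coordinates did not, a sequence of points on the
segments would converge to a point $z'\ne x$ with $\lim_{t\to0}t\cdot z'=x$.
Then $f(z')>\gamma$, whereas $f\le\gamma$ on the segments. Hence
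$\rho(z_\nu)\to x$.

The fibre of $\rho$ over a non-fixed point is an interval. The fibre over a
fixed point $x$ consists of two truncated cones with common vertex $x$. All
fibres are contractible, so $\rho$ is a weak equivalence. Now restrict $\rho$ to
$$D:=Z_{\{\alpha\}}\sqcup(Z_0\cap Z_{\{\gamma\}}).$$
The fibre over a non-fixed point, or over a point of $Z_0$, is a single point.
The fibre over any other point $x$ is $W_x\cap Z_{\{\alpha\}}$. This is a
deformation retract of $W_x\setminus\{x\}$, so it is non-empty and
$(k-1)$-connected. Therefore $(Z_{[\alpha,\beta]},D)$ is $k$-connected.

All our sets can be triangulated compatibly. Thus, up to homotopy,
$Z_{(-\infty,\beta]}\cup Z_0$ arises from $Z_{(-\infty,\alpha]}\cup Z_0$ by
attaching cells of dimension greater than $k$. We pass through the critical
values in turn. Above the last one, the flow retracts $Z$ onto a sublevel set.
\end{proof}

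\subsection{Rectified homotopical depth}
Let $Y$ be a non-empty variety. Its \emph{rectified homotopical depth} $\dep Y$
is the largest $d$ with the following property: for a Whitney stratification of
$Y$, each point of each stratum $\Sigma$ has arbitrarily small neighbourhoods
$U$ such that $(U,U\setminus\Sigma)$ is $(d-1-\dim\Sigma)$-connected.
It does not depend on the stratification \cite[Thm.~1.4]{HaL}. We need three
facts.
\begin{enumerate}
\item[(D1)] $\dep Y\ge0$ and $\dep(Y\times\C)=\dep Y+1$.
\item[(D2)] For every $y\in Y$ and every small conical neighbourhood $U$ of
$y$, the pair $(U,U\setminus\{y\})$ is $(\dep Y-1)$-connected.
\item[(D3)] If $Y'\subset Y$ is the zero set of $s$ functions, then
$\dep Y'\ge\dep Y-s$.
\end{enumerate}
The first two follow from the definition, since any point may be made a
stratum. The third is the theorem of Hamm and L\^e \cite[Thm.~3.2.1]{HaL}.
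It needs no hypothesis on the singularities of $Y$ or on the codimension of
$Y'$.

\section{Hitchin pairs}

We fix a smooth connected projective surface $X$, an ample divisor $H$, a
vector bundle $F$ of rank $m\ge1$, and an integer $r\ge1$. The letter $C$ denotes
positive constants which depend only on $X$, $H$, $F$ and $r$. Its value may
change from one occurrence to the next.

\subsection{Semistability}
A \emph{Hitchin pair} $(\E,\phi)$ consists of a torsion free sheaf $\E$ of rank
$r$ and a homomorphism $\phi\colon\E\to\E\otimes F$ with $\phi\wedge\phi=0$.
For $m=1$ the last condition is empty, and these are the oriented Hitchin pairs
of \cite{Sch}. The pair is \emph{(semi)stable} if every proper non-zero
$\phi$-invariant subsheaf has reduced Hilbert polynomial less than (or equal to)
that of $\E$. We fix Chern classes $c_i\in H^{2i}(X,\Z)$ and set
$$n=n(\E):=c_2-\frac{r-1}{2r}c_1^2=\frac{c_1^2}{2r}-\operatorname{ch}_2(\E).$$

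\subsection{The moduli space}\label{Moduli}
We recall the construction of \cite{Yo1,Yo2,Si}. Choose $a$ so large that
$\E(a)$ is globally generated and has no higher cohomology for all semistable
pairs with our Chern classes. Let $V$ be a vector space of dimension
$\chi(\E(a))$, and $G:=\GL(V)$. Let $\fQ$ be the open part of the Quot scheme
which consists of the quotients $q\colon V\otimes\OO_X(-a)\to\E$ such that $\E$
is torsion free with the given Chern classes, $V\to H^0(\E(a))$ is bijective,
and $\E(a)$ has no higher cohomology. The pairs $(q,\phi)$ with
$\phi\wedge\phi=0$ form a variety $\widetilde\fR$, affine over $\fQ$. Let
$\fR\subset\widetilde\fR$ be the open set of semistable pairs, and
$\fR_0\subset\fR$ the locus $\phi=0$.

There is a good quotient $\fR\to\M$ by $G$, and the image $\N$ of $\fR_0$ is the
Gieseker moduli space. Over the stable locus the quotient is a principal
$\PGL(V)$-bundle. The action $t\cdot(q,\phi)=(q,t\phi)$ descends to $\M$ and is
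linearized in an ample line bundle. The characteristic polynomial of $\phi$
defines the \emph{Hitchin map}
$$h\colon\M\longrightarrow A:=\bigoplus_{i=1}^rH^0(X,S^iF),$$
which is proper and equivariant. The weights on $A$ are $1,\dots,r$.

The moduli stacks are $\fM=[\fR/G]$ and $\fN=[\fR_0/G]$. Their homotopy types
are, by definition, the Borel constructions. Since both fibre over $BG$, the
pair $(\fM,\fN)$ is $k$-connected if and only if $(\fR,\fR_0)$ is.

\section{Boundedness}

The estimates of this section are uniform in $c_1$ and $c_2$.

\begin{Lem}\label{B1}
Let $(\E,\phi)$ be semistable. Then $\mu_{\max}(\E)-\mu_{\min}(\E)\le C$.
For $F'\in\{\OO_X,F,\Lambda^2F\}$, the spaces $\Hom(\E,\E\otimes F')$ and
$\Ext^2(\E,\E\otimes F')$ have dimension at most $C$.
\end{Lem}

\begin{proof}
The first assertion is proved as in \cite{Ni,Sch}. A proper non-zero step $\E'$
of the slope Harder--Narasimhan filtration is not $\phi$-invariant. So
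$\E'\to(\E/\E')\otimes F$ is non-zero, and
$\mu_{\min}(\E')\le\mu_{\max}(\E/\E')+\mu_{\max}(F)$. There are at most $r-1$
such steps.

Consequently, for a fixed bundle $F'$, the torsion free sheaf
$\mathcal{H}om(\E,\E\otimes F')$ has bounded rank and bounded maximal slope.
The Le Potier--Simpson estimate \cite[\S3.3]{HL} bounds $h^0$ in terms of these
two numbers. Serre duality reduces $\Ext^2$ to the same statement for
$F'^\vee\otimes K_X$.
\end{proof}

Suppose now that the sheaf underlying a semistable pair is a direct sum
$\E=\E_0\oplus\dots\oplus\E_l$ of non-zero sheaves, with $l\ge1$. Let $r_i$ be the
rank of $\E_i$, and put $n_i:=n(\E_i)$ and
$\nu_i:=c_1(\E_i)/r_i\in\operatorname{NS}(X)_{\mathbb R}$. Define
$$b_{ij}:=-\tfrac12r_ir_j(\nu_i-\nu_j)^2,\qquad
b:=\frac1r\sum_{i<j}b_{ij},\qquad
x_{ij}:=r_jn_i+r_in_j+b_{ij}.$$
The additivity of the Chern character gives
\begin{equation}\label{add}
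n=n_0+\dots+n_l+b .
\end{equation}
Fix a norm on $\operatorname{NS}(X)_{\mathbb R}$, and put
$\theta:=1+\sum_{i<j}\|\nu_i-\nu_j\|$. We write $u\gtrsim v$ if
$u\ge v-C\theta$.

\begin{Lem}\label{B2}
{\rm i)} $n_i\ge-C$ and $b_{ij}\ge-C$.

{\rm ii)} $\theta^2\le C(b+C)$. Hence, for fixed $\eta>0$ and $C$, the numbers
$\eta b-C\theta$ and $\eta n-C\theta$ are bounded below by a constant.

{\rm iii)} $\dim\Ext^1(\E_i,\E_j)\gtrsim x_{ij}$ and
$m\,x_{ij}\gtrsim\dim\Ext^1(\E_i,\E_j\otimes F)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{B1}, $\chi(\E_i,\E_i)=r_i^2\chi(\OO_X)-2r_in_i$ is bounded above.
This gives $n_i\ge-C$. The slopes of the $\E_i$ lie between $\mu_{\min}(\E)$ and
$\mu_{\max}(\E)$, so $|(\nu_i-\nu_j)H|\le C$. The Hodge index theorem yields
$\|\nu_i-\nu_j\|^2\le C(b_{ij}+C)$. With \eqref{add}, this proves i) and ii).
By Riemann--Roch,
\begin{align*}
-\chi(\E_i,\E_j)&=x_{ij}+\tfrac12r_ir_jK_X(\nu_j-\nu_i)+O(1),\\
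-\chi(\E_i,\E_j\otimes F)&=-m\chi(\E_i,\E_j)-r_ir_jc_1(F)(\nu_j-\nu_i)+O(1).
\end{align*}
The contributions of $\Hom$ and $\Ext^2$ are bounded by Lemma~\ref{B1}, and iii)
follows.
\end{proof}

\section{A parameter space for framed Hitchin pairs}

We remove automorphisms by a framing, as is done for quivers in \cite{ER}.
Choose $p>\dim V$, and let $G$ act on $\fR\times\Hom(\C^p,V)$. This variety is
affine over $\M$. Let $\fS$ be the open set of points which are semistable for
the character $\det$, in the sense of \cite{Ki}. Thus a point belongs to $\fS$
if, over an affine open subset of $\M$, some semi-invariant whose weight is a
positive power of $\det$ does not vanish at it. There is a good quotient
$\fS\to\fP$, and $\fP$ is projective over $\M$. Let $\fS_0$ and $\fP_0$ be the loci
$\phi=0$.

The group $\C^*$ acts by rescaling $\phi$ alone. The action is linearized in the
polarization of $\M$ and in the relative polarization defined by $\det$. Since
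$h$ is proper, there is an equivariant closed embedding
$\fP\subset\PP(B)\times A$ as in Section~1.

\begin{Prop}\label{Frame}
The map $\fS\to\fP$ is a principal $G$-bundle. Given $k$, and for $p$ large enough,
$(\fR,\fR_0)$ is $k$-connected if $(\fP,\fP_0)$ is.
\end{Prop}

\begin{proof}
The stabilizer of $(q,\phi,s)$ is the group of automorphisms of $(\E,\phi)$ which
fix $s$. It is open in an affine space, hence connected. If the orbit is closed
in $\fS$, it is also reductive. If it were non-trivial, it would contain a
non-trivial one parameter subgroup. The pair would then split as
$\E'\oplus\E''$, with $\E''\ne0$ and with the image of $s$ in $H^0(\E'(a))$.
The homotheties of $\E''$ would fix our point and force every semi-invariant of
positive weight to vanish there, a contradiction. So closed orbits have trivial
stabilizer. They have maximal dimension, and therefore all orbits are closed.
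The first assertion now follows from Luna's slice theorem.

Let $D\subset\Hom(\C^p,V)$ be the set of maps which are not surjective. It has
codimension $p-\dim V+1$. Maximal minors are semi-invariants, so
$$\fR\times(\Hom(\C^p,V)\setminus D)\ \subset\ \fS\ \subset\ \fR\times\Hom(\C^p,V).$$
By general position in the second factor, the inclusion of the first space in
either of the others is $2(p-\dim V)$-connected. Hence $\fS\to\fR$ is as highly
connected as we wish when $p$ is large. The same holds for $\fS_0\to\fR_0$.
Finally, $(\fS,\fS_0)$ is $k$-connected if $(\fP,\fP_0)$ is, by the first assertion.
\end{proof}

\section{The $\C^*$-action on $\fP$}

Let $x\in\fP$ be a fixed point and $\tilde x=(q,\phi,s)\in\fS$ a point over it.
As $G$ acts freely, there is a one parameter subgroup $\la$ of $G$ such that
$\tilde x$ is fixed by the action
$$t*z:=\la(t)(t\cdot z).$$
Write $V=V_0\oplus\dots\oplus V_l$, where $\la(t)$ acts on $V_i\neq0$ by $t^{-w_i}$
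and $w_0<\dots<w_l$. Then $q$ is the direct sum of quotients
$$0\longrightarrow\K_i\longrightarrow V_i\otimes\OO_X(-a)\longrightarrow\E_i
\longrightarrow0,\qquad V_i=H^0(\E_i(a)).$$
The component $\phi_{ij}\colon\E_i\to\E_j\otimes F$ vanishes unless $w_j-w_i=1$.
In particular, $l\ge1$ if $x\notin\fP_0$. For $0\le i<j\le l$, put
\begin{align*}
T^1_{ij}&:=\Ext^1(\E_i,\E_j)\oplus\Hom(\E_i,\E_j\otimes F),\\
T^2_{ij}&:=\Ext^2(\E_i,\E_j)\oplus\Ext^1(\E_i,\E_j\otimes F)
\oplus\Hom(\E_i,\E_j\otimes\Lambda^2F).
\end{align*}

\begin{Prop}\label{Model}
If $x\in\fP_0$, then $W_x=\{x\}$. Otherwise there is a closed subvariety
$Y\subset\bigoplus_{i<j}T^1_{ij}$ with the following properties.

{\rm i)} $W_x\times\C^u$ is biholomorphic to $Y\times\C^{u'}$ for some $u,u'$ with
$u'\ge u-C$.

{\rm ii)} $Y$ is defined by the vanishing of polynomial maps $\kappa_{ij}$ with
values in $T^2_{ij}$, $i<j$, and by at most $C$ affine linear equations in the
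variables from the spaces $\Hom(\E_i,\E_j\otimes F)$.

{\rm iii)} The map $\kappa_{ij}$ depends only on the variables from those
$T^1_{i'j'}$ for which the interval $[i',j']$ is properly contained in $[i,j]$.
\end{Prop}

\begin{proof}
The equations will be found at the point $y:=(q,0)$ of $\widetilde\fR$. It may be
unstable, but it is fixed by the whole torus $T=(\C^*)^{l+1}\subset G$ which acts
by scalars on the $V_i$.

\smallskip\noindent\emph{Step 1: Lifting $W_x$.}
The restriction of $\fS$ to $W_x$ is affine and smooth over $W_x$. It has a section
$\sigma$ with $\sigma(x)=\tilde x$ and $\sigma(t\cdot w)=t*\sigma(w)$. Indeed, the
coordinate ring $R$ of $W_x$ is non-negatively graded with $R_0=\C$. By
smoothness, $\tilde x$ lifts successively to sections over $R/R_{>d}$,
$d=1,2,\dots$. Taking the component of degree zero at each step makes the lifts
graded homomorphisms. These stabilize in each degree and define $\sigma$.

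We have $t*(g\sigma(w))=\la(t)g\la(t)^{-1}\sigma(t\cdot w)$. So the set of
$z\in\fS$ with $\lim_{t\to\infty}t*z=\tilde x$ is isomorphic to
$(1+\fu)\times W_x$, where
$$\fu:=\bigoplus_{i<j}\Hom(V_i,V_j).$$
On the other hand, $\fS$ is open and invariant in
$\widetilde\fR\times\Hom(\C^p,V)$. The same set is therefore the product of an
affine space $\C^f$, coming from the framing, with
$$\widetilde Y:=\{\,z\in\widetilde\fR:\lim_{t\to\infty}t*z=(q,\phi)\,\}.$$
Thus
\begin{equation}\label{lift}
W_x\times\fu\cong\widetilde Y\times\C^f .
\end{equation}
If $x\in\fP_0$, then $\la$ is trivial and the right hand side is a point. This
proves the first assertion. From now on $x\notin\fP_0$.

\smallskip\noindent\emph{Step 2: Equations at $y$.}
Let $\fQ^-\subset\fQ$ and $S\subset\widetilde\fR$ be the sets of points $z$ for which
$\la(t)z$ tends to $q$ and to $y$, respectively, as $t\to\infty$. Put
$\K=\bigoplus\K_i$. The completion of $\fQ$ at $q$ is the zero scheme of a formal
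map $\Hom(\K,\E)\to\Ext^1(\K,\E)$ of order at least two
\cite[\S2.2 and \S2.A]{HL}. The obstruction map is canonical and $T$ is linearly
reductive, so this description can be chosen $T$-equivariant. The weight of $\la$
on $\Hom(\K_i,\E_j)$ and on $\Ext^1(\K_i,\E_j)$ is $w_i-w_j$. Set the variables of
non-negative weight equal to zero. The equations become polynomials, and they
exhibit the cone $\fQ^-$ as the zero set of an equivariant map
$$\bigoplus_{i<j}\Hom(\K_i,\E_j)\longrightarrow\bigoplus_{i<j}\Ext^1(\K_i,\E_j)$$
of order at least two. Since $\E_j(a)$ has no higher cohomology, we have
$\Ext^1(\K_i,\E_j)\cong\Ext^2(\E_i,\E_j)$, and there is an exact sequence
\begin{multline}\label{seq}
0\to\Hom(\E_i,\E_j)\to\Hom(V_i,V_j)\\
\to\Hom(\K_i,\E_j)\to\Ext^1(\E_i,\E_j)\to0 .
\end{multline}

Let $\mathfrak E$ be the universal quotient on $\fQ^-\times X$. The direct image
of $R\mathcal{H}om(\mathfrak E,\mathfrak E\otimes F)$ on $\fQ^-$ is an equivariant
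perfect complex whose formation commutes with base change. By the graded
Nakayama lemma, it is represented by an equivariant complex of trivial bundles
with fibres $\Ext^\bullet(\E,\E\otimes F)$, whose differential $d$ vanishes at $q$.
Hence the pairs $(q',\phi')$ with $q'\in\fQ^-$ and arbitrary $\phi'$ form the variety
$$\{\,(q',\psi)\in\fQ^-\times\Hom(\E,\E\otimes F):d(q')\psi=0\,\}.$$
Apply the same argument to $\Lambda^2F$. It shows that $\phi'\wedge\phi'$ is given
by a $T$-equivariant map to $\Hom(\E,\E\otimes\Lambda^2F)$, quadratic in $\psi$.
A point $(q',\psi)$ of $\widetilde\fR$ lies in $S$ if and only if the components
$\psi_{ij}$ with $i\ge j$ vanish. We conclude that
$$S\subset\bigoplus_{i<j}\bigl(\Hom(\K_i,\E_j)\oplus\Hom(\E_i,\E_j\otimes F)\bigr)$$
is defined by $T$-equivariant polynomial maps $\kappa_{ij}$ of order at least two,
with values in $T^2_{ij}$.

Let $\epsilon_0,\dots,\epsilon_l$ be the standard characters of $T$. A variable or
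an equation with index $ij$ has weight $\epsilon_j-\epsilon_i$. So the equations
with $i\ge j$ are identically zero. For $i<j$, the intervals belonging to the
factors of a monomial in $\kappa_{ij}$ subdivide $[i,j]$. As there are at least
two factors, each of these intervals is properly contained in $[i,j]$.

\smallskip\noindent\emph{Step 3: Taking a slice.}
Choose a $T$-invariant complement $\fu'$ of $\bigoplus_{i<j}\Hom(\E_i,\E_j)$ in
$\fu$, and split the sequences \eqref{seq}. The ambient space of $S$ becomes
$\fu'\oplus\bigoplus T^1_{ij}$. Put $S':=S\cap\bigoplus T^1_{ij}$. The group $1+\fu$
acts on $S$, and the differential of the orbit map of $y$ is, up to sign, the
middle arrow of \eqref{seq}. By the implicit function theorem, for $z\in S$ near
$y$ there is a unique small $\xi\in\fu'$ with $(1+\xi)^{-1}z\in S'$, and $\xi$
depends holomorphically on $z$. Thus
$$\fu'\times S'\longrightarrow S,\qquad(\xi,z)\longmapsto(1+\xi)z,$$
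is biholomorphic near the origin. It is equivariant for $\la$, which contracts
both sides. Hence it is biholomorphic. It also commutes with the rescaling of
$\psi$, and so with the action $*$.

If $t*z\to(q,\phi)$, then $\la(t)z=t^{-1}\cdot(t*z)\to y$. So $\widetilde Y\subset S$.
The point $(q,\phi)$ belongs to $S'$, and we obtain
$$\widetilde Y\cong\fu'\times Y,\qquad
Y:=\{\,z\in S':\lim_{t\to\infty}t*z=(q,\phi)\,\}.$$
The action $*$ has weight $w_i-w_j<0$ on $\Ext^1(\E_i,\E_j)$ and weight
$1+w_i-w_j\le0$ on $\Hom(\E_i,\E_j\otimes F)$. Therefore $Y$ is defined in $S'$ by
the equations $\psi_{ij}=\phi_{ij}$ for $w_j-w_i=1$. By Lemma~\ref{B1}, these are at
most $C$ scalar equations. This proves ii) and iii). Assertion i) follows from
\eqref{lift}, because $\dim\fu-\dim\fu'\le\dim\End(\E)\le C$.
\end{proof}

\section{The cones at the fixed points of $\fP$}

We keep a fixed point $x\notin\fP_0$ and the variety $Y$ of Proposition~\ref{Model}.
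The notation of Section~3 applies to $\E=\bigoplus\E_i$. An \emph{interval} will be
an interval $[i,j]$ with integers $0\le i<j\le l$.

\begin{Lem}\label{Count}
Let $\Lambda$ be a set of intervals which contains, with any interval, all larger
ones. Let $\Lambda'$ be the set of non-minimal elements of $\Lambda$. Then
$$\dep Y\ \gtrsim\ \sum_{[i,j]\in\Lambda}x_{ij}-m\sum_{[i,j]\in\Lambda'}x_{ij}.$$
\end{Lem}

\begin{proof}
An interval outside $\Lambda'$ does not properly contain an element of $\Lambda$.
By Proposition~\ref{Model} iii), the equations $\kappa_{ij}$ with
$[i,j]\notin\Lambda'$ therefore define a variety of the form
$Y_1\times\bigoplus_\Lambda T^1_{ij}$. Whatever $Y_1$ may be, this product has depth
at least $\sum_\Lambda\dim T^1_{ij}$, by (D1). The variety $Y$ is cut out of it by at
most $\sum_{\Lambda'}\dim T^2_{ij}+C$ functions. Now apply (D3) and
Lemmas~\ref{B1} and~\ref{B2}~iii).
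\end{proof}

Consider the following condition.
\begin{enumerate}
\item[$(\dagger)$] Either $r=2$, or $m=1$ and $r=3$, or $m=1$ and $X$ has Picard
number one.
\end{enumerate}

\begin{Thm}\label{Local}
For every fixed point $x\notin\fP_0$, the pair $(W_x,W_x\setminus\{x\})$ is
$(m^{1-r}n-C)$-connected. Under $(\dagger)$, it is $(2n-C)$-connected.
\end{Thm}

\begin{proof}
We use the lower bounds of Lemma~\ref{B2} i) without further mention. We first
show that
\begin{equation}\label{depth}
\dep Y\ge m^{1-r}n-C .
\end{equation}

Suppose that $m=1$. For $d=1,\dots,l$, apply Lemma~\ref{Count} to the set of
intervals of length at least $d$. This gives
\begin{equation}\label{diag}
\dep Y\ \gtrsim\ \sum_{j-i=d}x_{ij}.
\end{equation}
Take the average over $d$. Since $r-r_i\ge l$ and $r\ge l+1$, formula \eqref{add}
yields
$$\dep Y\ \gtrsim\ \frac1l\sum_{i<j}x_{ij}
=\sum_i\frac{r-r_i}{l}\,n_i+\frac rl\,b\ \gtrsim\ n+\frac br .$$
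The term $b/r$ absorbs the error $C\theta$, by Lemma~\ref{B2} ii).

Suppose next that $m\ge2$. Put $\sigma_i:=x_{0l}+\dots+x_{il}$ for $0\le i<l$, and
$\sigma_{-1}:=0$. Lemma~\ref{Count}, applied to $\{[0,l],\dots,[i,l]\}$, gives
$\dep Y\gtrsim\sigma_i-m\sigma_{i-1}$. Multiply by $m^{l-1-i}$ and sum over $i$:
$$(1+m+\dots+m^{l-1})\dep Y\ \gtrsim\ \sigma_{l-1}.$$
With $\nu:=c_1/r$, we have $b=-\frac12\sum_ir_i(\nu_i-\nu)^2$, and hence
$$\sigma_{l-1}=r_l\sum_{i<l}n_i+(r-r_l)n_l+r_lb-\tfrac12rr_l(\nu-\nu_l)^2 .$$
The Hodge index theorem gives $(\nu-\nu_l)^2\le C$. So $\sigma_{l-1}\ge n-C$.
The inequality $1+m+\dots+m^{l-1}<m^{r-1}$ is strict, and Lemma~\ref{B2}~ii) again
absorbs the error. This proves \eqref{depth}.

By Proposition~\ref{Model} i) and (D1), $\dep W_x\ge\dep Y-C$. As $W_x$ is a cone
with vertex $x$, the first assertion follows from (D2).

Now assume $(\dagger)$, and put $e:=\dim\Ext^1(\E_0,\E_l)$. The variables from
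$\Ext^1(\E_0,\E_l)$ occur in none of the equations of $Y$. Thus $Y=Y'\times\C^e$, with
$\dep Y'=\dep Y-e$. By Proposition~\ref{Model} i) and the K\"unneth formula for
local homology, there is a point $y'\in Y'$ with
$$H_j(W_x,W_x\setminus\{x\};\Z)\cong H_{j+2u-2u'-2e}(Y',Y'\setminus\{y'\};\Z).$$
By (D2), this group vanishes for $j\le\dep Y+e-C$.

Inequality \eqref{diag} holds for $d=1$: either $m=1$, or $l=1$ and $\Lambda'$ is
empty. Therefore
$$\dep Y+e\ \gtrsim\ \sum_{i<l}x_{i,i+1}+x_{0l}\ \gtrsim\ 2\sum_in_i+b',
\qquad b':=\sum_{i<l}b_{i,i+1}+b_{0l}.$$
If $l=1$, then $b'=2rb$. If $l=2$, then $b'=rb$ and $r\ge3$. If the Picard number is
one, then $b$ and $b'$ are bounded. In each case $b'\ge3b-C$. It follows that
$\dep Y+e\gtrsim2n+b$, and so $\dep Y+e\ge2n-C$.

Thus the homology of $(W_x,W_x\setminus\{x\})$ vanishes in degrees at most $2n-C$.
After enlarging $C$, we need only consider those $n$ for which the first
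assertion shows that $W_x\setminus\{x\}$ is simply connected. The Hurewicz theorem
completes the proof.
\end{proof}

\section{The topology of the moduli space of Hitchin pairs}

\subsection{The main result}

\begin{Thm}\label{Main}
Let $X$ be a smooth connected complex projective surface, $H$ an ample divisor,
$F$ a vector bundle of rank $m\ge1$, and $r\ge1$. There is a constant
$C=C(X,H,F,r)$ with the following property. For any Chern classes $c_1,c_2$, put
$n=c_2-(r-1)c_1^2/2r$ and
$$k:=\begin{cases}2n-C&\text{if $(\dagger)$ holds,}\\
m^{1-r}n-C&\text{otherwise.}\end{cases}$$

{\rm i)} The inclusion $\fN\subset\fM$ of the stack of semistable sheaves in the
stack of semistable Hitchin pairs is $k$-connected. In particular, it induces
isomorphisms on homotopy groups and on integral cohomology in degrees at most
$k-1$.

{\rm ii)} If every semistable pair is stable, for instance if $r$ and $c_1H$ are
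coprime, the same holds for the inclusion $\N\subset\M$ of moduli spaces.

{\rm iii)} Both statements remain true if $\fM$ and $\M$ are replaced by the
preimages of a non-empty closed $\C^*$-invariant subvariety of $A$. This applies
in particular to the nilpotent cone $h^{-1}(0)$.
\end{Thm}

\begin{proof}
By Proposition~\ref{Model} and Theorem~\ref{Local}, we may apply
Proposition~\ref{Morse} to $(\fP,\fP_0)$. So this pair is $k$-connected, and $C$
depends neither on $a$ nor on $p$. Taking $p$ large, we get i) from
Proposition~\ref{Frame}. In the situation of ii), $\fR\to\M$ is a principal
bundle, so $(\M,\N)$ is $k$-connected along with $(\fR,\fR_0)$. For iii), note that
$\fP_0$, all fixed points and all cones $W_x$ lie over $0\in A$. The same proof
therefore applies.
\end{proof}

We do not know whether the range $2n-C$ holds for all line bundles $F$ without
$(\dagger)$, and we do not claim that the coefficient $m^{1-r}$ is optimal.

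\subsection{Connectedness and Betti numbers}

\begin{Cor}\label{Conn}
There is a number $n_0=n_0(X,H,F,r)$ such that, for $c_1\in\operatorname{NS}(X)$ and
$n\ge n_0$, the moduli space $\M$ and the nilpotent cone are non-empty and
connected. If $F$ is a line bundle, so is the projective moduli space of
\cite{Sch} with these Chern classes.
\end{Cor}

\begin{proof}
For large $n$, the moduli space of semistable sheaves with fixed determinant is
non-empty and irreducible (\cite{GL,OG}; see also \cite[Chs.~5 and 9]{HL}).
The bound is uniform in $c_1$, because twisting by line bundles leaves only
finitely many cases. Twisting by $\operatorname{Pic}^0(X)$ shows that $\N$ is
irreducible. Once $k\ge0$, Theorem~\ref{Main} shows that every connected
component of $\fR$ meets $\fR_0$. So every connected component of $\M$ meets $\N$,
and likewise for $h^{-1}(0)$. Finally, $\M$ is dense in Schmitt's space: a boundary
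point $(\E,0,\phi)$ is the limit of the semistable triples
$(\E,\varepsilon,\phi)$ as $\varepsilon\to0$.
\end{proof}

\begin{Rem}
For $F=\Omega^1_X$ and vanishing Chern classes, $\M$ is homeomorphic to a union of
components of the character variety of $\pi_1(X)$ \cite{Si}. These components need
not contain a unitary representation. The corollary shows that such distinctions
disappear once enough singular points are added. If $(E,\phi)$ comes from an
irreducible representation and $Z\subset X$ is a finite subscheme of large length,
then the stable pair $(E\otimes\I_Z,\phi)$ lies in the same connected component as
the pairs with zero Higgs field.
\end{Rem}

\begin{Cor}
Let $X$ be a K3 surface, and let $r$ and $c_1H$ be coprime. For large $n$, the
space $\M$ is simply connected. In degrees at most $k-1$, it has the homotopy
groups and the integral cohomology of the Hilbert scheme of $rn-r^2+1$ points on
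$X$, whatever the bundle $F$ is.
\end{Cor}

\begin{proof}
The space $\N$ is deformation equivalent to this Hilbert scheme
\cite[Thm.~8.1]{Ys}. Apply Theorem~\ref{Main} ii).
\end{proof}

\subsection{An example}
The following shows that the coefficient $2$ in Theorem~\ref{Main} is optimal, and
that connectedness cannot be replaced by irreducibility in Corollary~\ref{Conn}.

\begin{Prop}
Let $X=\PP^2$, $F=\OO(1)$, $r=2$, $c_1=-1$ and $c_2=c\ge1$, so that $n=c-1/4$.
Then $H^{2c}(\M,\N;\Z)\ne0$, and $\M$ has more than $\sqrt c$ irreducible components.
\end{Prop}

\begin{proof}
Since $h$ is proper and $\C^*$ contracts $A$ to $0$, the space $\M$ has the cohomology
of $h^{-1}(0)$. So $H^j(\M,\N)=H^j_c(h^{-1}(0)\setminus\N)$.

Let $(\E,\phi)$ be stable, with $\phi$ nilpotent and non-zero. Write
$\ker\phi=\I_{Z_1}(d)$ and $\E/\ker\phi=\I_{Z_0}(-1-d)$. Stability gives $d\le-1$.
As $\phi$ embeds $\E/\ker\phi$ in $(\ker\phi)(1)$, we get $d=-1$ and $Z_1\subset Z_0$.
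The pair is thus determined by subschemes $Z_1\subset Z_0$ whose lengths add up to
$c$, together with a class in $\Ext^1(\I_{Z_0},\I_{Z_1}(-1))$. Conversely, such data
define a stable pair, because every invariant subsheaf of rank one lies in
$\ker\phi$. The corresponding $\Hom$ and $\Ext^2$ vanish, so this $\Ext^1$ has
dimension $c$.

Stratify $h^{-1}(0)\setminus\N$ by the Hilbert polynomial of the cokernel of $\phi$,
that is, by the length of $Z_1$. On a stratum, kernel and image form flat families.
So each stratum is a vector bundle of rank $c$ over a nested Hilbert scheme, which
is projective. Its compactly supported cohomology vanishes below degree $2c$ and is
non-zero in degree $2c$. It follows that $H_c^{2c}$ of an open stratum injects into
$H^{2c}_c(h^{-1}(0)\setminus\N)$.

For the second assertion, consider the open subset of $\M$ where the spectral
surface is smooth. This surface is a quadric $\pi\colon\PP^1\times\PP^1\to\PP^2$, and
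the pairs over it are given by the sheaves $\pi_*(\I_Z\otimes\OO(j,-j))$. All of
them are stable. Comparing Euler characteristics gives
$c=j^2+\operatorname{length}Z$. The number $j^2$ is locally constant in families, and
every $j$ with $0\le j\le\sqrt c$ occurs. Hence our open subset has more than
$\sqrt c$ connected components.
\end{proof}

\begin{thebibliography}{BGG}
\bibitem[BGG]{BGG} S.~Bradlow, O.~Garc\'{\i}a-Prada, P.~Gothen,
\emph{Homotopy groups of moduli spaces of representations}, Topology 47 (2008).
\bibitem[ER]{ER} J.~Engel, M.~Reineke, \emph{Smooth models of quiver moduli},
Math.\ Z.\ 262 (2009).
\bibitem[FL]{FL} P.~Feehan, T.~Leness, \emph{Virtual Morse--Bott index, moduli spaces
of pairs, and applications to topology of smooth four-manifolds}, arXiv:2010.15789.
\bibitem[GL]{GL} D.~Gieseker, J.~Li, \emph{Moduli of high rank vector bundles over
surfaces}, J.\ Amer.\ Math.\ Soc.\ 9 (1996).
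\bibitem[HaL]{HaL} H.~Hamm, L\^e D.~T., \emph{Rectified homotopical depth and
Grothendieck conjectures}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[Hi]{Hi} N.~Hitchin, \emph{The self-duality equations on a Riemann surface},
Proc.\ London Math.\ Soc.\ 55 (1987).
\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Ki]{Ki} A.~King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart.\ J.\ Math.\ 45 (1994).
\bibitem[Ni]{Ni} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve},
Proc.\ London Math.\ Soc.\ 62 (1991).
\bibitem[OG]{OG} K.~O'Grady, \emph{Moduli of vector bundles on projective surfaces:
some basic results}, Invent.\ Math.\ 123 (1996).
\bibitem[Sch]{Sch} A.~Schmitt, \emph{Projective moduli for Hitchin pairs},
Internat.\ J.\ Math.\ 9 (1998).
\bibitem[Si]{Si} C.~Simpson, \emph{Moduli of representations of the fundamental group
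of a smooth projective variety I, II}, Publ.\ Math.\ IH\'ES 79, 80 (1994).
\bibitem[Sm]{Sm} S.~Smale, \emph{A Vietoris mapping theorem for homotopy},
Proc.\ Amer.\ Math.\ Soc.\ 8 (1957).
\bibitem[TT]{TT} Y.~Tanaka, R.~Thomas, \emph{Vafa--Witten invariants for projective
surfaces I, II}, arXiv:1702.08487, arXiv:1702.08488.
\bibitem[Wi]{Wi} G.~Wilkin, \emph{Equivariant Morse theory for the norm-square of a
moment map on a variety}, arXiv:1702.05223.
\bibitem[Yo1]{Yo1} K.~Yokogawa, \emph{Moduli of stable pairs},
J.\ Math.\ Kyoto Univ.\ 31 (1991).
\bibitem[Yo2]{Yo2} K.~Yokogawa, \emph{Compactification of moduli of parabolic sheaves
and moduli of parabolic Higgs sheaves}, J.\ Math.\ Kyoto Univ.\ 33 (1993).
\bibitem[Ys]{Ys} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian
surfaces}, Math.\ Ann.\ 321 (2001).
\end{thebibliography}
\end{document}
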